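\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\monster}{\mathfrak C}
\newcommand{\JJ}{\mathbf J}
\newcommand{\step}[2]{\medskip\noindent\underline{Step #1}: #2\par\smallskip\noindent}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Aut}{Aut}

\title{The stable part of a type in a strongly dependent theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that in a theory of finite dp-rank, failure of distality always comes from a stable quotient. Over a saturated model, every finite tuple is s-domination-equivalent to finitely many elements of minimal $\bigvee$-definable quotients, each of them algebraic over the tuple. This answers, for such theories, the closing question of Simon's paper on distality. In strongly dependent theories we obtain the same decomposition, without algebraicity, with regular quotients in place of minimal ones. A weaker statement holds in all NIP theories.
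\end{abstract}

\tableofcontents

\section{Introduction}

Distal theories were defined by Simon \cite{distal} so as to exclude stable behaviour. We are interested in the converse: a theory which is not distal should contain a stable object that is responsible for this. Three examples from \cite{distal} show what such an object can look like.

In ACVF, let $a$ be generic in the valuation ring over a saturated model. Whether a tuple whose type commutes with that of $a$ is independent from $a$ is decided by the residue of $a$. The residue lives in a strongly minimal set.

Next, take a dense linear order with an equivalence relation having infinitely many classes, all of them dense. Call the classes colours. Points in different cuts can interact only by having the same colour, and the colours form a pure set.

Finally, take $\mathbb Q$ with the relations $x<y<x+n$, and add a generic linear order. This structure is not distal, yet it has no non-realized generically stable type, even in imaginary sorts. There are still colours: two points have the same colour when they are at finite distance. But this relation is only $\bigvee$-definable.

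The paper \cite{distal} ends by asking whether the third example is typical. Is every point s-dominated by its definable closure in some stable sort of ultraimaginaries? We prove that the answer is yes in every theory of finite dp-rank.

\subsubsection*{A word about quotients}

We work over a $\kappa$-saturated model $M$ inside a monster model $\monster$, and \emph{small} means of size less than $\kappa$. The remaining terminology is recalled in Section \ref{sec:prel}. The following definition adapts regular types and strongly minimal sets to $\bigvee$-definable quotients.

\begin{defi}\label{def:quot}
Let $r\in S(M)$ be an invariant type of a finite tuple. Let $E$ be an equivalence relation on $r(\monster)$ whose complement is type-definable over $M$. We call $S=r(\monster)/E$ a \emph{regular quotient} if it carries an $\Aut(\monster/M)$-invariant pregeometry such that:
\begin{itemize}
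\item[(R1)] the classes of a Morley sequence of $r$ over $M$ are distinct and independent, and any two independent $n$-tuples from $S$ are conjugate over $M$;
\item[(R2)] for every small $C\subset\monster$ there is a small $F\subset S$, finite if $C$ is finite, such that all elements of $S\setminus\cl(F)$ are conjugate over $MC$.
\end{itemize}
It is \emph{minimal} if in addition, for every small $C$, all but one of the orbits of $\Aut(\monster/MC)$ on $S$ are finite.
\end{defi}

By (R1), Morley sequences become totally indiscernible in a regular quotient, even when they are ordered in $\monster$. A minimal quotient behaves like a strongly minimal set with respect to arbitrary small sets of parameters.

\subsubsection*{Organization of the paper and main results}

The rest of this section sets up some operations on commuting types. Section \ref{sec:weight} contains the main construction, which produces types of weight one. Section \ref{sec:quot} attaches a geometry to each of them and proves the following two theorems.

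\begin{thm}\label{thm:A}
Let $T$ be strongly dependent and let $a$ be a finite tuple. There are pairwise commuting invariant types $r_1,\dots,r_k$ distant from $a$, regular quotients $S_i$ of the $r_i$, and classes $e_i\in S_i$ with the following property. For every choice of $u_i\in e_i$, the tuple $(u_1,\dots,u_k)$ realizes $r_1\otimes\dots\otimes r_k$, s-dominates $a$ and is s-dominated by $a$.

Furthermore, $T$ is distal if and only if it has no regular quotient.
\end{thm}

\begin{thm}\label{thm:B}
Let $T$ have finite dp-rank. Then in Theorem \ref{thm:A} the quotients $S_i$ can be taken minimal, each $e_i$ has finitely many conjugates over $Ma$, and $k$ is at most the dp-rank of $a$ over $M$. In particular, $T$ is distal if and only if it has no minimal quotient.
\end{thm}

The finite sets of conjugates of the $e_i$ are fixed by $\Aut(\monster/Ma)$. So Theorem \ref{thm:B} gives a stable part of $a$ inside its definable closure, as Simon's question asks.

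Section \ref{sec:nip} shows that minimality can fail in strongly dependent theories. For arbitrary NIP theories we do not settle the question. We prove only the following, in which the tuple has to be enlarged.

\begin{thm}\label{thm:C}
Let $T$ be NIP and let $a$ be a finite tuple. Then $a$ is s-dominated by a realization of an invariant type $P$, in at most $|T|$ variables, whose Morley sequences are totally indiscernible modulo mutual s-domination. That is, every permutation of the classes of a finite Morley sequence is induced by an automorphism over $M$.
\end{thm}

For dp-minimal theories, Simon \cite[Section 4]{distal} showed that invariant types are s-dominated by generically stable ones. The third example shows that this does not extend. In \cite{decomp} he found a stable part for every type in an NIP theory, in the form of a generically stable partial type rather than a quotient. Maximal stable quotients by type-definable equivalence relations were constructed by Haskel and Pillay \cite{HP} for groups and by Krupi\'nski and Portillo \cite{KP} for invariant types. Our equivalence relations are $\bigvee$-definable. In this respect Theorem \ref{thm:B} is a counterpart of Simon's theorem that an unstable NIP theory has an infinite $\bigvee$-definable linear order \cite{orders}.

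In stable theories, decomposition into regular types is due to Shelah \cite{Sh}, and decomposition into types of weight one to Hyttinen \cite{Hy}. Usvyatsov \cite{Us} and Onshuus and Usvyatsov \cite{OU1,OU2} developed weight for generically stable types and for rosy theories. Our overall plan is Hyttinen's: make a type fork until it has weight one, while keeping it dependent on the given tuple.

His process stops by local character, which is not available here. In a valued field, for instance, one can go on fixing residues of smaller and smaller balls. We show that an unending process of this kind produces a new order direction, and that a type placed at the limit of all order directions has no superfluous stable part. The use of a maximal family of order directions is borrowed from \cite{orders}, which builds on the op-dimension of Guingona and Hill \cite{GH}.

\subsection{Preliminaries}\label{sec:prel}

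Let $T$ be a complete NIP theory in a language $L$. Fix a regular cardinal $\kappa>2^{|T|}$ and a $\kappa$-saturated, strongly $\kappa$-homogeneous model $M$. The monster model $\monster$ is saturated and homogeneous far beyond $\beth_\omega(|M|)$.

An \emph{invariant type} is a type over $M$, in fewer than $\kappa$ variables, which is invariant over a small subset of $M$. It has a canonical extension to $\monster$. A \emph{test} is a tuple realizing an invariant type. A test $c$ is \emph{generic over} $B$ if it realizes the canonical extension of $\tp(c/M)$ to $MB$. In that case any tuple $b$ can be moved by an automorphism over $MB$ so that $c$ is generic over $Bb$. We call this \emph{extension}.

Tests \emph{commute} if their types do. A family of tests is \emph{independent} if its members commute pairwise and it realizes the product of their types. Two commuting tests which are not independent \emph{depend} on each other.

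An invariant type $q$, or a test realizing it, is \emph{distant} from a tuple $b$ if for every small $A\subset M$ there is a small $A'\subset M$ such that every Morley sequence of $q$ over $A'$ lying in $M$ is a Morley sequence of $q$ over $Ab$. This is the notion of \cite[Section 2.2 and Definition 3.9]{distal}. If $b$ is a test, it says that $q$ commutes with $\tp(b/M)$. A product of commuting types distant from $b$ is distant from $b$. Iterating the definition $\omega$ times, we find arbitrarily large small sets $A$ over which $q$ is invariant and for which $A'=A$ works. We call them \emph{adequate} for $q$ and $b$.

A tuple $c$ \emph{s-dominates} $b$ if every test which is distant from $b$ and $c$, and generic over $c$, is generic over $b$ \cite[Definition 3.11]{distal}.

If $I$ is an indiscernible sequence with no first element, $\av(I)$ is its limit type towards the beginning. An \emph{average type} is a type $\av(I)$ over $M$, where $I\subset M$ is a sequence of finite tuples indexed by $\omega^*$. A Morley sequence of $\av(I)$ over $I$ can be placed in front of $I$. We use two consequences.
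\begin{itemize}
\item[(A1)] Two average types whose Morley sequences have the same EM-type over $\emptyset$ are conjugate under $\Aut(M)$.
\item[(A2)] If sequences $I_l$ are mutually indiscernible over $A$, then the types $\av(I_l)$ commute pairwise. Their Morley sequences, taken jointly, have the same EM-type over $A$ as the $I_l$.
\end{itemize}

\noindent\textbf{Assumption:} Until the end of Section \ref{sec:quot}, $T$ is strongly dependent.

\medskip
Equivalently, if $b$ is a finite tuple and a family of sequences is mutually indiscernible over $A$, then all but finitely many of them are mutually indiscernible over $Ab$. See \cite{KOU} and \cite[Chapter 4]{guide}.

\begin{lemma}\label{lem:fin}
Let $b$ be a finite tuple.
\begin{enumerate}
\item From a small independent family of tests one can remove finitely many members so that the rest, as a single tuple, is generic over $b$.
\item In a family of pairwise commuting invariant types, all but finitely many are distant from $b$.
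\end{enumerate}
\end{lemma}

\begin{proof}
(1) Continue each member $c_i$ by a Morley sequence $R_i$ of its type, these being jointly generic over everything. The sequences $c_i+R_i$ are mutually indiscernible over $M$. All but finitely many remain so over $Mb$, and the corresponding $c_i$ are jointly generic over $b$.

(2) Suppose that $q_i$, $i<\omega$, are not distant from $b$, as witnessed by sets $A_i$. Let $A\subset M$ be small, contain all the $A_i$, and be such that every $q_i$ is $A$-invariant. Choose successively Morley sequences $L_i\subset M$ of $q_i$ over $AL_{<i}$ which are not Morley over $A_ib$. Continue them by $R_i$ as in (1). The sequences $L_i+R_i$ are mutually indiscernible over $A$, and none is indiscernible over $Ab$. This contradicts strong dependence.
\end{proof}

\subsection{Lifting}

The first lemma is the strong base change of \cite[Lemma 2.8]{distal}, stated for several sequences.

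\begin{lemma}[Lifting]\label{lem:lift}
Let the dense sequences $L_l+R_l$ be mutually indiscernible over $A$, where $L_l$ has no last element and $R_l$ has no first element. Suppose that each $L_l+b_l+R_l$ is indiscernible over $A$ and the other sequences. Then for every $C$ there is a family $(b'_l)$, with the same type as $(b_l)$ over $A$ and all the sequences, such that each $b'_l$ realizes $\av(R_l)$ over $C$.
\end{lemma}

\begin{proof}
Otherwise there are a formula $\chi$ in the type of $(b_l)$, involving finitely many $l$, and formulas $\psi_l\in\av(R_l)$, such that $\chi\wedge\bigwedge\psi_l$ is inconsistent. Add the parameters of $\chi$ to $A$. Take initial segments $R'_l$ of $R_l$ which avoid those parameters and on which $\psi_l$ holds.

In any mutually $A$-indiscernible extensions of the $R'_l$, any choice of interior cuts can be filled, each over $A$ and the other sequences, by tuples satisfying $\chi$. One of these tuples fails its $\psi_l$. Insert that one and repeat, keeping successive cuts separated by original elements. Some $\psi_l$ then alternates infinitely often on an indiscernible sequence, contradicting NIP.
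\end{proof}

The second lemma keeps an arbitrary tuple $b$ fixed.

\begin{lemma}\label{lem:slide}
Let $A$ be adequate for $q$ and $b$. Let $L+d+R$ be a Morley sequence of $q$ over $A$, where $L$ and $R$ are infinite and $L+R$ is Morley over $Ab$. Let $q'$ be an invariant type whose Morley sequences are Morley sequences of $q$ over $A$. Then $q'\cup\tp(d/Ab)$ is consistent.
\end{lemma}

\begin{proof}
Suppose that $\psi\in q'$ and $\chi\in\tp(d/Ab)$ are contradictory. There is a countable dense Morley sequence $I\subset M$ of $q$ over $A$ on which $\psi$ holds. By adequacy $I$ is Morley over $Ab$. So any interior cut of $I$ can be filled over $A$ by a tuple satisfying $\chi$, and hence $\neg\psi$. By saturation it can also be filled over $A$ by a tuple of $M$ satisfying $\neg\psi$. Insert that tuple. The new sequence is again a Morley sequence over $A$ lying in $M$, so we can repeat. This contradicts NIP as before.
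\end{proof}

\subsection{Copying and descent}

\begin{cor}[Copying]\label{cor:copy}
Let $b$ be a finite tuple and let $c_1,\dots,c_k$ be an independent family of finite tests distant from $b$. Let $A\subset M$ be small and let $Z$ be a small set of finite tuples. There is an independent family $c'_1,\dots,c'_k$ such that:
\begin{enumerate}
\item $\bar c'\equiv_{Ab}\bar c$, and the canonical extensions of $\tp(\bar c'/M)$ and $\tp(\bar c/M)$ agree over $Ab$;
\item each $\tp(c'_i/M)$ is an average type, distant from $b$ and from every member of $Z$, whose Morley sequences have the same EM-type as those of $\tp(c_i/M)$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $q=\tp(\bar c/M)$ and enlarge $A$ to be adequate for $q$ and $b$. Build in $M$ a Morley sequence of $q$ over $A$ made of $\kappa$ consecutive blocks of type $\omega^*$. The averages of the blocks commute pairwise. By Lemma \ref{lem:fin}(2), one of them, $q'$, is distant from $b$ and from all members of $Z$. By (A2) it is the product of the averages of its $k$ coordinates. By adequacy it agrees with $q$ over $Ab$.

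Now apply Lemma \ref{lem:slide} to $d=\bar c$, with $L\subset M$ Morley over $A$ and $R$ generic over everything.
\end{proof}

In particular, the copies can be made to commute with any small family of invariant types.

\begin{cor}[Descent]\label{cor:desc}
Let $B$ and $c$ be independent tests, both distant from $b$, with $B$ generic over $b$. For every small $A\subset M$ there are $B_0$ in $M$ and $c'\models\tp(c/M)$ such that $B_0c'\equiv_{Ab}Bc$.
\end{cor}

\begin{proof}
Let $s=\tp(B/M)$ and $q=\tp(c/M)$. Enlarge $A$ to be adequate for $s\otimes q$ and $b$. Let $B_0\in M$ realize $s|A$, so that $B_0\equiv_{Ab}B$. If $I\subset M$ is a small Morley sequence of $q$ over $AB_0$, then $(B_0,I)$ is part of a Morley sequence of $s\otimes q$ over $A$ in $M$. Hence $I$ is Morley over $AB_0b$, and $AB_0$ is adequate for $q$ and $b$.

Take Morley sequences $L\subset M$ of $q$ over $A$ and $R$ of $q$ over everything. Since $s$ and $q$ commute, $L+c+R$ is Morley over $AB$ and $L+R$ is Morley over $ABb$. Move $B$ to $B_0$ by an automorphism over $Ab$, and apply Lemma \ref{lem:slide} over $AB_0$ with $q'=q$.
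\end{proof}

We use this as follows. If $A$ is large enough, then each of finitely many given subtuples of $c$ which are not generic over $bB$ corresponds to a subtuple of $c'$ which is not generic over $b$.

\section{Types of weight one}\label{sec:weight}

\subsection{Families}

\begin{defi}
Let $b$ be a finite tuple. A \emph{$b$-family} is a finite independent family of finite tests, each distant from $b$ and not generic over $b$. A finite test $b$, or its type, has \emph{weight one} if the largest $b$-families have exactly one member.
\end{defi}

By (A1), a copy of a test with an average type of weight one again has weight one.

\begin{lemma}[Exchange]\label{lem:exch}
Let $u_1,\dots,u_k$ be independent tests of weight one. Let $\mathcal D$ be a finite independent family of tests commuting with them. Then one can remove at most $k$ members from $\mathcal D$ so that the rest, together with $u_1,\dots,u_k$, is independent.
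\end{lemma}

\begin{proof}
Suppose that $\mathcal D_i\subseteq\mathcal D$ is independent together with $u_1,\dots,u_i$. Choose $\mathcal D_{i+1}\subseteq\mathcal D_i$ maximal such that it is independent together with $u_1,\dots,u_{i+1}$. If two members $d,d'$ of $\mathcal D_i$ were left out, descent with $B=(u_1,\dots,u_i,\mathcal D_{i+1})$, $c=(d,d')$ and $b=u_{i+1}$ would give a $u_{i+1}$-family of size two. So at most one member is lost at each step.
\end{proof}

To compare families attached to conjugate types, we record the formulas involved. A \emph{list} is a finite sequence of $L$-formulas $\phi_i(x,y_i)$, some of which may be \emph{marked}. A $b$-family $(c_i)$ \emph{realizes} the list if, for each $i$:
\begin{itemize}
\item $\phi_i(b,c_i)$ holds;
\item $\phi_i(b,c)$ fails when $c\models\tp(c_i/M)$ is generic over $b$;
\item if $\phi_i$ is marked, then $\tp(c_i/M)$ is an average type of weight one.
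\end{itemize}
After appending parameters from $M$ to its members, every $b$-family realizes some list. Copying preserves the list realized. Types conjugate under $\Aut(M)$ have the same realized lists.

There is no infinite sequence of formulas all of whose initial segments are realized over $b$. Indeed, the proof of Lemma \ref{lem:fin}(1) and compactness would then give infinitely many mutually indiscernible sequences, none of them indiscernible over a certain finite tuple.

A realized list is \emph{terminal} if it has no realized proper extension. It is \emph{critical} if it has a realized extension by one unmarked formula, but none by two. We say that $b$ is \emph{good} if every critical list has a realized extension by one marked formula.

\begin{lemma}\label{lem:good}
If $b$ is good, then some terminal list has all its formulas marked.
\end{lemma}

\begin{proof}
Among the realized lists with all formulas marked, choose $\mu$ with no proper extension of the same kind. Suppose that $\mu$ is not terminal. Then some $\lambda$ extending $\mu$, possibly $\mu$ itself, is critical, since otherwise we could build an infinite chain of realized lists. Extend $\lambda$ by a marked formula and delete the formulas of $\lambda$ which come after $\mu$. The result contradicts the choice of $\mu$.
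\end{proof}

\subsection{Average types}

The next proposition is the heart of the paper.

\begin{prop}\label{prop:avg}
A realization of an average type is good.
\end{prop}

\begin{proof}
Let $p$ be an average type, $a\models p$, and let $\lambda$ be critical over $a$. Take an $a$-family $(d,y_*)$ in which the tuple $d$ realizes $\lambda$ and the last member $y_*$ realizes one more formula $\phi_0$. Let $q=\tp(d/M)$. Let $\phi(x,y,z)$ be the conjunction of $\phi_0(x,y)$ with the formulas of $\lambda$, written in $x$ and $z$. Fix a small $A\subset M$ over which $p$, $q$ and $\tp(y_*/M)$ are invariant.

\step{1}{Frames}
Unless stated otherwise, sequences are indexed by $\mathbb Q\setminus\{0\}$, and elements are inserted at $0$. Choose $J_n,K_n$, $n<\omega$, such that $J_0+J_1+\cdots$ and $K_0+K_1+\cdots$ are Morley sequences of $p$ and $q$, jointly over $Ay_*$. Write $\JJ$ for the whole family.

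Call $C\supseteq A$ \emph{free} if the sequences in $\JJ$ are mutually indiscernible over $C$ and the sequence of pairs $(J_n,K_n)_{n<\omega}$ is indiscernible over $C$. For free $C$, say that $y$ is \emph{attached over} $C$ if $\neg\phi_0(a',y)$ holds for every term $a'$ of every $J_n$, and there are \emph{witnesses} $a_n,d_n$, $n<\omega$, such that:
\begin{itemize}
\item $\phi(a_n,y,d_n)$ holds for all $n$;
\item $\JJ$ stays mutually indiscernible over $C$ when any single $a_n$ is inserted in $J_n$;
\item $\JJ$ stays mutually indiscernible over $C$ when all the $d_n$ are inserted in the $K_n$ at once.
\end{itemize}
Freeness and attachment are type-definable over $\JJ$ and have finite character in $C$.

The tuple $y_*$ is attached over $A$. To see this, take joint Morley sequences of $p$ and $q$ over $A$ whose first halves lie in $M$ and whose second halves are generic over everything. By commutation they are Morley over $Ay_*$. We can insert $a$ keeping them mutually indiscernible over $A$, or insert $d$ keeping them mutually indiscernible over $Ay_*$. By compactness, such a pair $(a,d)$ exists at any interior cuts of any two dense sequences with the same joint EM-type over $Ay_*$. So we can choose the $(a_n,d_n)$ successively, using $J_0+J_1+\cdots$ and $K_0+K_1+\cdots$ with $d_0,\dots,d_{n-1}$ already inserted.

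Let $p_n$ and $q_n$ be the averages of the positive halves of $J_n$ and $K_n$. Apply Lemma \ref{lem:lift} to the $J_n$ and to the single sequence obtained by placing the $K_n$ side by side. We get:
\begin{itemize}
\item[$(*)$] If $y$ is attached over $C$ and $C'\supseteq C$, we may move $y$ over $C\JJ$ so that its witnesses satisfy $a_n\models p_n$ and $(d_n)_n\models\bigotimes_n q_n$ over $C'\JJ$. If $C'$ is free, then $y$ is now attached over $C'$.
\end{itemize}

\step{2}{Exhausting the order directions}
An \emph{order pattern} consists of $L$-formulas $\theta_1,\dots,\theta_m$ and a family $O$ of sequences $O_l=(o_{l,t})_t$, for $1\le l\le m$, with the following properties. The $O_l$ are mutually indiscernible over $A\JJ$, the set $AO$ is free, and
\[
\Sigma(y)=\{\theta_l(y,o_{l,t}):l\le m,\ t<0\}\cup\{\neg\theta_l(y,o_{l,t}):l\le m,\ t>0\}
\]
is realized by a tuple attached over $AO$. The empty pattern exists by Step 1. By strong dependence and compactness, there is a pattern whose sequence of formulas is not a proper initial segment of that of another pattern. Fix one.

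\medskip\noindent\underline{Claim}: There are a small $A'\supseteq A$ and a partial type $X(y)$ over $A'$ such that:
\begin{itemize}
\item[(i)] the $O_l$ are mutually indiscernible over $A'\JJ$, the set $A'O$ is free, and $X\cup\Sigma$ is realized by a tuple attached over $A'O$;
\item[(ii)] suppose that $D$ is an infinite sequence of finite tuples, that $O_1,\dots,O_m,D$ are mutually indiscernible over $A'\JJ$, and that $A'OD$ is free; if $y\models X\cup\Sigma$ is attached over $A'OD$, then all terms of $D$ have the same type over $y$.
\end{itemize}

\noindent\emph{Proof}: Suppose not. We build an increasing chain $(A_j,X_j)_{j<|T|^+}$ satisfying (i), starting from $(A,\emptyset)$ and taking unions at limits. At stage $j$, the failure of (ii) gives a sequence $D_j$, two of its terms $g_j,g'_j$ in this order, and an $L$-formula $\theta^j$ separating them. Put
\[
A_{j+1}=A_jg_jg'_j,\qquad X_{j+1}=X_j\cup\{\theta^j(y,g_j)\wedge\neg\theta^j(y,g'_j)\}.
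\]
Let $A_\infty$ be the union of the $A_j$.

Fix $j_0$. We show that some tuple attached over $A_\infty O$ realizes
\[
X_{j_0}\cup\Sigma\cup\{\theta^j(y,g_j)\leftrightarrow\theta^j(y,g'_j):j\ge j_0\}.
\]
Suppose that $y$ is attached over $A_jO$ and satisfies the conditions of index less than $j$. By $(*)$ we may assume that it is attached over $A_jOD_j$. The formula $\theta^j(y,\cdot)$ has the same truth value on some two terms of $D_j$. An automorphism over $A_jO\JJ$ sends these terms to $g_j,g'_j$, and the image of $y$ works at stage $j+1$. Limit stages follow by compactness.

Now take an infinite set of $j$ on which $\theta^j$ is a fixed formula $\theta$. Let $\theta_{m+1}(y,ww')$ be $\theta(y,w)\wedge\neg\theta(y,w')$. For every $j_0$, some realization of $\Sigma$ attached over $A_\infty O$ satisfies $\theta_{m+1}(y,g_jg'_j)$ for exactly those $j$ in this set which are less than $j_0$. Extract from the pairs $g_jg'_j$ a sequence $O_{m+1}$ indiscernible over $A\JJ O$. All the conditions involved are type-definable, so we obtain an order pattern with formulas $\theta_1,\dots,\theta_{m+1}$. This contradiction proves the claim.

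\step{3}{The diagonal sequence}
For integers $j\ge1$ put $o_j=(o_{1,j},\dots,o_{m,j})$. By (i) and indiscernibility of the $O_l$, for each $i\ge1$ there is $y_i\models X$, attached over $A'\cup\{o_j:j\ge1\}$, such that
\[
\theta_l(y_i,o_{l,j})\iff j<i.
\]
Choose these tuples successively. By $(*)$ we may require their witnesses to satisfy $a_{i,n}\models p_n$ and $(d_{i,n})_n\models\bigotimes_n q_n$ over $A'\JJ O$ and all earlier choices.

From the blocks $(y_i,o_i,(a_{i,n})_n,(d_{i,n})_n)$ extract an $A'\JJ$-indiscernible sequence indexed by $\omega^*$, keeping the same notation. After an automorphism over $A$, this sequence, $A'$, $\JJ$ and $O$ all lie in $M$. Taking averages along $i$, define
\[
r=\av(y_i),\qquad s_l=\av(o_{l,i}),\qquad p'_n=\av(a_{i,n}),\qquad q'_n=\av(d_{i,n}).
\]
These types have the following properties.
\begin{itemize}
\item[(a)] The types $s_l,p'_n,q'_n$ commute pairwise. Their Morley sequences, taken jointly, have the same EM-type over $A'$ as $O,\JJ$.
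\item[(b)] If $y\models r$, then $y\models X$, and there are $a_n\models p'_n$ and $(d_n)_n\models\bigotimes_n q'_n$ such that $\phi(a_n,y,d_n)$ holds for all $n$.
\item[(c)] If $y\models r$ and $a'\models p'_n$ is generic over $y$, then $\neg\phi_0(a',y)$ holds.
\item[(d)] If $y\models r$, then $\theta_l(y,o)$ holds when $o\in M$ realizes $s_l$ over the blocks, and fails when $o\models s_l$ is generic over $y$.
\end{itemize}

For (a), split $\omega^*$ into infinite pieces, one for each of the types. Witnesses taken from distinct blocks were chosen to realize a product of powers of the $p_n$ and $q_n$ over $A'\JJ O$. So the subsequences indexed by the pieces are mutually indiscernible over $A'$, with the same EM-type as $O,\JJ$. Now use (A2).

For (b), extend $y$ to a realization of the average of the blocks. The sequences $(d_{i,n})_i$ are mutually indiscernible, so their joint average is $\bigotimes_n q'_n$. Property (c) holds because $\neg\phi_0(a_{j,n},y_i)$ holds for $i<j$. Property (d) follows from the choice of the $y_i$.

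By (a) and (A1), each $p'_n$ is conjugate to $p$. Moreover, in (b), the components of $d_n$ form an $a_n$-family realizing $\lambda$. The marks are respected by (A1). In particular $\lambda$ is critical over $a_n$.

Fix $y$, $(a_n)$ and $(d_n)$ as in (b). By Lemma \ref{lem:fin}(2), there is a cofinite $N\subseteq\omega$ such that $r$ commutes with $p'_n$ and $q'_n$ for all $n\in N$.

\step{4}{There is no $y$-family of size two}
Suppose that $(c,c')$ is one. By copying, we may assume that $c$ and $c'$ commute with all the $s_l,p'_n,q'_n$. By Lemma \ref{lem:fin}(1), the family consisting of $c$, $c'$ and the $d_n$ is independent when $n$ ranges over a cofinite subset of $N$. For such $n$, one of $c,c'$ is independent from $a_n$, because $\lambda$ is critical over $a_n$. So we may assume that $c$ is independent from $a_n$ for all $n$ in an infinite subset $N'$ of that set. Choose a finite $e\in M$ such that $c$ does not realize the canonical extension of its type over $ye$.

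Let $\tau$ range over the pairwise commuting types $\tp(c/M)$, $s_l$, and $p'_n,q'_n$ for $n\in N'$. Let $B\subset M$ be small and contain $A'$, $e$, the blocks, and a base of invariance for $\tp(c/M)$. Choose Morley sequences $L_\tau\subset M$ jointly over $B$, and then Morley sequences $R_\tau$ jointly over $M$ and everything chosen so far. All of them are indexed by $\mathbb Q$.

Let $D$ be $L_\tau+c+R_\tau$ for $\tau=\tp(c/M)$, with $e$ appended to every term. Let $O'_l$, $J'_n$ and $K'_n$ be $L_\tau+R_\tau$ for $\tau=s_l$, $p'_n$ and $q'_n$ respectively. These sequences, together with $D$, are mutually indiscernible over $A'$. They remain so when we insert a single $a_n$, since $c$ and $a_n$ are independent. They also remain so when we insert all the $d_n$, since $c$ and the $d_n$ form an independent family.

By (c) and commutation, $\neg\phi_0(a',y)$ holds for all terms $a'$ of the $J'_n$. By (d), $y$ satisfies $\Sigma$ with respect to $O'$. By Ramsey's theorem and compactness, we may assume in addition that $(J'_n,K'_n,a_n,d_n)_{n\in N'}$ is indiscernible over $A'O'Dy$.

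By (a) and freeness of $A'O$, an automorphism over $A'$ sends $O'$ to $O$ and $(J'_n,K'_n)_{n\in N'}$ to $\JJ$. The images of $y$ and $D$ satisfy the hypotheses of (ii). But $ce$ and the later terms of $D$ have different types over $y$. This is a contradiction.

\step{5}{Conclusion}
By Lemma \ref{lem:fin}(1), there is $n\in N$ such that $d_n$ is independent from $y$. By (c) and commutation, $(d_n,y)$ is an $a_n$-family realizing $\lambda$ followed by $\phi_0$. Since $a_n$ depends on $y$, Step 4 shows that the average type $r$ has weight one. So $\phi_0$ may be marked. As $p'_n$ is conjugate to $p$, the same marked list is realized over $a$.
\end{proof}

\subsection{Arbitrary tuples}

\begin{prop}\label{prop:all}
Every finite tuple is good.
\end{prop}

\begin{proof}
Let $\lambda$ be critical over $a$. Take an $a$-family $(d,c)$ in which $d$ realizes $\lambda$. By copying we may assume that $c$ has an average type. By Proposition \ref{prop:avg} and Lemma \ref{lem:good}, there is a $c$-family $\bar u$ realizing a terminal list with all formulas marked. By copying we may assume that $\bar u$ is distant from $a$ and commutes with $d$. By extension we may assume that $\bar u$ and $d$ are independent.

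We claim that $\bar u$ is not generic over $a$. Suppose that it is. Let $(d',c')$ be a copy of $(d,c)$ commuting with $c$ and $\bar u$. By extension over $Ma$, we may take it independent from $\bar u$. The $c$-family $\bar u$ cannot be extended, so $(d',c')$ is independent from $c$. Then $(d',c',c)$ is an $a$-family extending $\lambda$ by two formulas, which is impossible.

Let $B$ be a maximal subfamily of $\bar u$ which is generic over $a$, and let $u$ be a member of $\bar u$ outside $B$. Then $u$ is not generic over $aB$. Descent, applied to $B$ and $(d,u)$, gives an $a$-family with the same type over $M$ as $(d,u)$, whose first part still realizes $\lambda$. Its last member has an average type of weight one, as required.
\end{proof}

\begin{thm}\label{thm:dec}
Let $a$ be a finite tuple. The sizes of the $a$-families have a maximum $k$, and some $a$-family of size $k$ consists of tests with average types of weight one. Every such family s-dominates $a$ and is s-dominated by $a$.
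\end{thm}

\begin{proof}
By Proposition \ref{prop:all} and Lemma \ref{lem:good}, there is an $a$-family $\bar v$ of tests with average types of weight one which cannot be extended. Let $k$ be its size. If there were an $a$-family of size $k+1$, we could copy it so that it commutes with $\bar v$. By Lemma \ref{lem:exch} one of its members would extend $\bar v$. So $k$ is the maximum.

Let $\bar u$ be any family as in the statement, and let $d$ be a test distant from $a$ and $\bar u$. If $d$ is generic over $\bar u$, then it is generic over $a$. Otherwise a finite part of $d$ would extend $\bar u$.

Conversely, suppose that $d$ is generic over $a$. By copying and extension there is an $a$-family $\bar u'$ of size $k$, commuting with $\bar u$ and $d$, such that $d$ is generic over $\bar u'$. Apply Lemma \ref{lem:exch} to $\bar u$ and $\mathcal D=(u'_1,\dots,u'_k,d)$. Every $u'_i$ must be removed, by maximality of $k$. Hence $d$ is not removed, and it is independent from $\bar u$.
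\end{proof}

\begin{rem}
Let $a$ and $b$ be commuting finite tests, for instance realizations of the limit types of two cuts of an indiscernible sequence. By copying, choose a family $\bar u$ as above for $a$ which commutes with $b$, and then a family $\bar v$ for $b$ which commutes with $a$ and $\bar u$. Then $a$ and $b$ are independent if and only if $\bar u$ and $\bar v$ are. So two cuts interact only through their parts of weight one, as they do through colours in a coloured order.
\end{rem}

\section{Stable quotients}\label{sec:quot}

\subsection{The pregeometry}

Fix an average type $r$ of weight one. Let $\mathcal W$ be the set of average types of weight one which commute with $r$ and are not orthogonal to it. By Theorem \ref{thm:dec} this set is not empty. By copying, it contains a type commuting with any given small family of invariant types.

A \emph{companion} of $u\models r$ is a realization of a type in $\mathcal W$ which depends on $u$. Every $u$ has companions of every type in $\mathcal W$, and every realization of a type in $\mathcal W$ is a companion of some $u$. The definition of weight one gives:
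\begin{itemize}
\item[$(\dagger)$] If three tests commute pairwise, one of them has weight one, and the other two depend on it, then those two depend on each other.
\end{itemize}

\begin{lemma}\label{lem:trans}
Let $u\models r$, and let each of $w,w'$ be either $u$ or a companion of $u$. A test $c$ which commutes with $w$ and $w'$ depends on $w$ if and only if it depends on $w'$.
\end{lemma}

\begin{proof}
Choose a companion $w''$ of $u$ commuting with $w$, $w'$ and $c$. By $(\dagger)$ it depends on $w$ and on $w'$. If $c$ depends on $w$, then $(\dagger)$ shows first that $c$ depends on $w''$, and then that $c$ depends on $w'$.
\end{proof}

Taking $c\models r$, we see that two realizations of $r$ with a common companion have the same companions. Let $E$ be the equivalence relation of having the same companions, and let $S=r(\monster)/E$. We can now speak of the companions of a class. Lemma \ref{lem:trans} holds for any two elements or companions of the same class, since we may pass through a companion commuting with $c$.

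\begin{prop}\label{prop:reg}
$S$ is a regular quotient.
\end{prop}

\begin{proof}
Fix $s\in\mathcal W$ and a formula $\phi(x,y)\notin r\otimes s$ consistent with $r(x)\cup s(y)$. Then $u$ and $v$ are inequivalent if and only if there is $w$ such that $\phi(u,w)$ holds and $(v,w)\models r\otimes s$. This condition is type-definable over $M$.

Call classes $e_1,\dots,e_n$ \emph{independent} if they have companions forming an independent family. Then all companions with pairwise commuting types form an independent family. Indeed, we can pass from one choice to another through a third that commutes with both, changing one companion at a time by Lemma \ref{lem:trans}. By $(\dagger)$, two classes are independent exactly when they are distinct. Lemma \ref{lem:exch} gives the augmentation axiom. We thus have an invariant pregeometry in which points are closed.

Two independent $n$-tuples have companions realizing the same product of types from $\mathcal W$, so they are conjugate over $M$. Let $u_1,\dots,u_n$ be a Morley sequence of $r$. By induction and extension, $u_1,\dots,u_{n-1}$ have independent companions over which $u_n$ is generic. By Lemma \ref{lem:trans} the $n$ classes are independent. This proves (R1).

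Let $C$ be small. Take a maximal independent family of realizations of types in $\mathcal W$, none of them generic over $C$. By Lemma \ref{lem:fin}(1) it is small, and it is finite if $C$ is finite. Let $F$ be the set of corresponding classes, and let $s\in\mathcal W$ commute with all members of the family. If $e\notin\cl(F)$, then a companion of $e$ of type $s$ is independent from the family. By maximality it is generic over $C$. Any two such companions are conjugate over $MC$, which proves (R2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $u_1,\dots,u_k$ be given by Theorem \ref{thm:dec}. Let $r_i=\tp(u_i/M)$, let $S_i$ be the quotient just constructed from $r_i$, and let $e_i$ be the class of $u_i$. We first observe:
\begin{itemize}
\item[$(\ddagger)$] No element or companion of $e_i$ is generic over $a$.
\end{itemize}
Suppose that $w$ is one which is generic over $a$. By copying and extension there is an $a$-family $\bar c$ of size $k$ which commutes with $w$ and $u_i$ and is independent from $w$. By Lemma \ref{lem:trans} it is independent from $u_i$. Then $(\bar c,u_i)$ is an $a$-family of size $k+1$, which is impossible.

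Now let $u'_i\in e_i$ be arbitrary. By Lemma \ref{lem:trans} the $u'_i$ are independent, and by $(\ddagger)$ they form an $a$-family. Theorem \ref{thm:dec} applies to this family and gives the first assertion.

If $T$ is not distal, take a countable dense non-distal sequence of finite tuples in $M$. The limit types of two of its Dedekind cuts commute and are not orthogonal \cite[Lemmas 2.3 and 2.8]{distal}. So $k\ge1$ for a realization of one of them, and there is a regular quotient.

Conversely, let $r(\monster)/E$ be a regular quotient. Let $I$ be a countable dense Morley sequence of $r$ over $M$, and take $F$ as in (R2) for $C=I$. Each Dedekind cut of $I$ can be filled over $M$ by a sequence of length $\kappa$, whose classes are independent by (R1). So each such cut is filled by an element whose class lies outside $\cl(F)$.

By (R2), two distinct cuts can then be filled over $M$ by equivalent elements. By (R1), inserting both elements destroys indiscernibility over $M$. Since distality is preserved by naming parameters \cite[Corollary 2.9]{distal}, $T$ is not distal.
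\end{proof}

\subsection{Finite dp-rank}

Assume now that $T$ has finite dp-rank. By subadditivity \cite{KOU}, for each finite tuple of variables $x$ the depth of ict-patterns in $x$ is bounded. Recall that an ict-pattern of depth $n$ consists of formulas $\psi_i(x,z_i)$ and tuples $w_{i,j}$, for $i<n$ and $j<\omega$, such that for every $\eta\in\omega^n$ some $x$ satisfies $\psi_i(x,w_{i,j})$ exactly when $j=\eta(i)$.

We keep $r$ and $S$ as above. The next argument is an abstract form of the reason why an infinite-dimensional vector space over a definable infinite field has infinite dp-rank.

\begin{prop}\label{prop:bdd}
The closure of a finite subset of $S$ has size less than $\beth_\omega(|M|)$.
\end{prop}

\begin{proof}
Suppose not. By (R1) there is $m$ such that the closure of every independent $m$-tuple has size at least $\beth_\omega(|M|)$. Points are closed, so there is a circuit of some size $h+1\ge3$. By (R1), every independent $h$-tuple extends to a circuit of size $h+1$.

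There are arbitrarily large circuits. Suppose that $(x,\bar b)$ is a circuit. Choose $h-1$ elements $\bar b'$ such that $\bar b\bar b'$ is independent, and choose $x'$ such that $(x',x,\bar b')$ is a circuit. Then $x'\in\cl(\bar b\bar b')$. If a member of $\bar b$ could be omitted here, it could be omitted from $x\in\cl(\bar b)$, because $x\in\cl(x'\bar b')$. If a member of $\bar b'$ could be omitted, it would lie in the closure of $\bar b$ and the other members of $\bar b'$. Both are impossible, so $(x',\bar b,\bar b')$ is a circuit.

Fix $n$, and choose $N\ge n$ such that every independent $N$-tuple extends to a circuit of size $N+1$. Take $m$-tuples $c_0,\dots,c_{n-1}$ and an $(N-n)$-tuple $\bar b$ from $S$ whose concatenation is independent. Put $\lambda_0=|M|^+$ and $\lambda_{i+1}=(2^{\lambda_i})^+$, and choose $\Lambda_i\subseteq\cl(c_i)$ of size $\lambda_i$.

For $\eta\in\prod_i\Lambda_i$, the tuple $(\eta,\bar b)$ is independent. Let $x_\eta$ complete it to a circuit. For $e\in\Lambda_i$ we have
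\begin{equation}\label{eq:ict}
x_\eta\in\cl(e,c_{\ne i},\bar b)\iff e=\eta(i).
\end{equation}
The implication from right to left is clear. For the converse, $\eta(i)$ lies in $\cl(x_\eta,c_{\ne i},\bar b)$, hence in $\cl(e,c_{\ne i},\bar b)$. Since $c_i$ is independent from $c_{\ne i}\bar b$, this forces $\eta(i)=e$.

Choose companions, of pairwise commuting types, for the members of the $c_i$ and of $\bar b$. For each $i$, choose companions for all $e\in\Lambda_i$ in one further type commuting with those. Let $w_{i,e}$ be the tuple of companions of $(e,c_{\ne i},\bar b)$. It is an independent family, so its type $t_i$ over $M$ does not depend on $e$.

Pick $v_\eta\in x_\eta$. By \eqref{eq:ict} and Lemma \ref{lem:trans}, $v_\eta$ depends on $w_{i,e}$ exactly when $e=\eta(i)$. Choose $\psi_{i,\eta}\in L(M)$ which is true of $(v_\eta,w_{i,\eta(i)})$ and does not belong to $r\otimes t_i$.

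The map $\eta\mapsto(\psi_{i,\eta})_{i<n}$ takes at most $|M|$ values. By the choice of the $\lambda_i$, it is constant on a product of infinite subsets of the $\Lambda_i$: apply the pigeonhole principle to one coordinate at a time, starting with the last. This gives an ict-pattern of depth $n$ in the variables of $r$. Since $n$ was arbitrary, we have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $S$ be one of the $S_i$, let $C$ be small, and take $F$ as in the proof of Proposition \ref{prop:reg}. All but one of the orbits over $MC$ lie in $\cl(F)$, which has size at most $\beth_\omega(|M|)$ by Proposition \ref{prop:bdd}. An orbit is the set of classes meeting a complete type over $MC$. Inequivalence is type-definable, so by compactness a bounded orbit is finite. Thus $S$ is minimal.

Take $C=a$. The classes in the infinite orbit have companions which are generic over $a$. By $(\ddagger)$, $e_i$ is not among them, so its orbit is finite.

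Finally, as in Lemma \ref{lem:fin}(1), an $a$-family of size $k$ gives $k$ mutually indiscernible sequences over $M$, none of them indiscernible over $Ma$. So $k$ is at most the dp-rank of $a$ over $M$. The last assertion follows from Theorem \ref{thm:A}.
\end{proof}

\section{Other NIP theories}\label{sec:nip}

We now assume only that $T$ is NIP. We use the following results of \cite[Corollaries 1.19 and 3.17, Lemma 3.18]{distal}, in which all tuples have length at most $|T|$.

\begin{fact}\label{fact:simon}
\begin{enumerate}
\item An independent family of tests, none of them generic over a given tuple, has at most $|T|$ members.
\item For any tuples $a$ and $b$, there is a test distant from $b$ which s-dominates $a$.
\item S-domination is transitive.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We build pairwise commuting tests $b^i$, $i<\omega$, in $\omega$ stages. Initially $b^0$ is a test s-dominating $a$ and the others are empty. Each pair $(i,j)$ with $i\ne j$ is treated at infinitely many stages.

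At such a stage, append to $b^i$ a maximal family of tests of length at most $|T|$ with three properties: they commute with all tests used so far, they form an independent family together with $b^i$, and each of them depends on $b^j$. By Fact \ref{fact:simon}(1), all lengths stay at most $|T|$. Let $P_i$ be the final type of $b^i$, and put $P=P_0$. The final $b^0$ still s-dominates $a$.

We show that $b^i$ s-dominates $b^j$. Otherwise some finite test $e$, commuting with both, is independent from $b^i$ and depends on $b^j$. It depends on the part $b'$ of $b^j$ which was present at some stage treating $(i,j)$. Let $e_*$ be a test which s-dominates $e$ and commutes with all the $P_l$. By extension we may take $e_*$ independent from $b^i$. Since it s-dominates $e$, it depends on $b'$. So it could have been appended at that stage, a contradiction.

Let $u_1,\dots,u_n$ be a Morley sequence of $P$ and let $\sigma$ be a permutation of $\{1,\dots,n\}$. Choose $w_h$ with $u_hw_h\equiv_M b^0b^{\sigma(h)}$, in such a way that each $u_h$ is generic over $u_{<h}w_{<h}$. Since $u_h$ s-dominates $w_h$, induction on $h$ shows that the $w_h$ are independent.

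Let $(w'_h)$ be obtained in the same way from the identity permutation. The $P_i$ commute, so some automorphism over $M$ sends each $w_h$ to $w'_{\sigma(h)}$. By transitivity, it sends the class of $u_h$ modulo mutual s-domination to the class of $u_{\sigma(h)}$.
\end{proof}

\begin{ex}[A regular quotient which is not stable]
Let $T$ be the theory of infinite-dimensional vector spaces over a real closed field, with a sort for the scalars. Over any parameters, a vector is either generic or coded by finitely many of the parameters and finitely many scalars. It follows that $T$ is strongly dependent.

The generic type of a vector has weight one. Two of its realizations are $E$-equivalent when they are proportional modulo the span of the vectors of $M$. So $S$ is a projective space over the field of scalars. Its lines are unbounded and carry the separation relation given by the sign of the cross-ratio. Thus $S$ is regular but neither minimal nor stable, and the hypothesis of Theorem \ref{thm:B} cannot be weakened to strong dependence.
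\end{ex}

Two questions remain. We do not know whether, in Theorem \ref{thm:C}, one can take $P=\tp(a/M)$ whenever that type is invariant. Nor do we know whether the quotients of Theorem \ref{thm:B} can be found over a finite set of parameters, as the linear orders of \cite{orders} can. In $\omega$-categorical theories this would make the equivalence relations definable.

\end{document}
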